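# Radial nodal solutions of the fractional Brezis–Nirenberg problem: exact nodal count, sharp asymptotics and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $s\in(0,1)$, $n>6s$ and small $\lambda>0$, we prove that the least energy radial nodal solution of the fractional Brezis–Nirenberg problem in a ball is unique up to sign, is radially nondegenerate, and has exactly one zero. We determine both bubble profiles, both concentration rates and the nodal radius, with explicit constants. The condition $n>6s$ is sharp. For each fixed small $\lambda$ we also construct radial solutions with any prescribed number of nodes. Finally, for every $\lambda$, no nontrivial radial solution vanishes at the origin.

## 1. Introduction

Let $0<s<1$ and $n>2s$, and let $B\subset\mathbb R^n$ be the unit ball; other radii follow by scaling. Put
$$\gamma=\frac{n-2s}{2},\qquad p=\frac{n+2s}{n-2s},\qquad\text{so that }(p-1)\gamma=2s.$$
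We study
$$(-\Delta)^su=\lambda u+|u|^{p-1}u\ \text{ in }B,\qquad u=0\ \text{ in }\mathbb R^n\setminus B. \tag{1}$$
Solutions are the critical points of
$$I(u)=\frac12\|u\|_s^2-\frac\lambda2\int u^2-\frac1{p+1}\int|u|^{p+1},\qquad \|u\|_s=\|(-\Delta)^{s/2}u\|_{L^2},$$
on $X_0^s(B)=\{u\in H^s(\mathbb R^n):u=0\text{ outside }B\}$. A *least energy radial nodal solution* minimizes $I$ among radial $u$ with $u^\pm\ne0$ and $I'(u)u^\pm=0$.

Let $S$ be the best constant in $S\|u\|_{L^{p+1}}^2\le\|u\|_s^2$. The bubbles
$$U_\mu(x)=b\Big(\frac{\mu}{\mu^2+|x|^2}\Big)^{\gamma},\qquad b^{p-1}=4^s\frac{\Gamma(\gamma+2s)}{\Gamma(\gamma)},$$
solve $(-\Delta)^sU=U^p$ in $\mathbb R^n$. Define $PU_\mu\in X_0^s(B)$ by $(-\Delta)^sPU_\mu=U_\mu^p$ in $B$.

### Previous results

Cora and Iacopetti [1] proved that least energy radial nodal solutions exist when $n>6s$ and $\lambda>0$ is below the first eigenvalue. They also proved that the energy of these solutions tends to $\frac{2s}nS^{n/2s}$ as $\lambda\to0$. For small $\lambda$ they obtained the following.

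* These solutions change sign at most twice. They change sign exactly once if $n\ge7$ and $s$ is sufficiently close to $1$, depending on $\lambda$.
* They do not vanish at the origin if $s>1/2$.
* If $s>1/2$ and exactly one sign change is *assumed*, the two parts concentrate at the origin at different speeds, and the rescaled inner part converges to a bubble.

Their sequel [2] treats the slightly subcritical problem, and states that the proofs carry over to (1). It obtains nonvanishing at the origin, different blow-up speeds and the inner profile for all $s$. For general $s$, it obtains exactly one sign change only by assuming the existence of a family of minimizers continuous in $s$. It leaves open where the outer part concentrates when $s\le1/2$, and it suggests nonexistence for $n\le6s$. Neither paper gives the outer profile, the rates or uniqueness.

To my knowledge these are the best previous results on the problem. See the recent account in [3], which also surveys towers for other fractional equations. The oscillation theorems of [4, 5] require monotone potentials, so they do not apply to $-|u|^{p-1}$ when $u$ is nodal. For $s=1$, see [6] for existence, [7] for nonexistence in low dimensions, and [8] for two-bubble towers.

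### New results

Set
$$A_1=\frac{s\,\Gamma(\gamma)^2\,\Gamma(\gamma-s)}{4^s\,\Gamma(n/2)\,\Gamma(2\gamma)},\qquad A_2=\frac{s\,\Gamma(\gamma)\,\Gamma(\gamma-s)}{4^s\,\gamma\,\Gamma(s)\,\Gamma(2\gamma)}.$$
A solution is *radially nondegenerate* if the linearization of (1) at it has no nonzero radial solution in $X_0^s(B)$.

**Theorem 1.** *Let $s\in(0,1)$ and $n>6s$. For small $\lambda>0$, the least energy radial nodal solution $u_\lambda$ is unique up to sign and radially nondegenerate. It has exactly one zero $r_\lambda$ in $[0,1)$, and this zero is simple. Normalize $u_\lambda(0)>0$ and put*
$$\mu_1=(A_1\lambda)^{\frac1{n-4s}},\qquad \mu_2=(A_2\lambda\mu_1^\gamma)^{\frac2{n-6s}}=\mathrm{const}\cdot\lambda^{\frac{3n-10s}{(n-4s)(n-6s)}}.$$
*Then, as $\lambda\to0$,*
$$\|u_\lambda^+\|_\infty\sim b\mu_2^{-\gamma},\qquad\|u_\lambda^-\|_\infty\sim b\mu_1^{-\gamma},\qquad r_\lambda\sim\sqrt{\mu_1\mu_2}.$$
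*Moreover, $\mu_2^\gamma u_\lambda^+(\mu_2\,\cdot)\to U_1$ locally uniformly in $\mathbb R^n$, and $\mu_1^\gamma u_\lambda^-(\mu_1\,\cdot)\to U_1$ locally uniformly in $\mathbb R^n\setminus\{0\}$.*

Theorem 1 follows from the next two theorems.

**Theorem 2.** *Let $n>6s$. There is $\lambda_0(n,s)>0$ such that, for every $\lambda\in(0,\lambda_0)$ and every $k\ge1$, problem (1) has a radial, radially nondegenerate solution $u_{\lambda,k}$ with the following properties. There are scales $\mu_1>\dots>\mu_k$ such that, as $\lambda\to0$ and uniformly in $k$ and $j$:*

1. *$\mu_1^{n-4s}=(A_1+o(1))\lambda$, and $\mu_j^{\gamma-2s}=(A_2+o(1))\lambda\mu_{j-1}^\gamma$ for $j\ge2$;*
2. *$\big|u_{\lambda,k}-\sum_j(-1)^{k-j}PU_{\mu_j}\big|\le o(1)\sum_jU_{\mu_j}$ in $B$;*
3. *$u_{\lambda,k}$ has exactly $k-1$ zeros in $[0,1)$. They are simple and satisfy $r_j=(1+o(1))\sqrt{\mu_j\mu_{j+1}}$.*

**Theorem 3.** *Let $n>2s$. There are $\lambda_0,\eta>0$ with the following property. Let $0<\lambda<\lambda_0$, and let $u$ be a radial sign-changing solution of (1). Assume that either*

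* *(a) $I(u)\le\frac{2s}nS^{n/2s}+\eta$, or*
* *(b) $n\ge2$ and $u$ changes sign exactly once, with no assumption on its energy.*

*Then $n>6s$ and $u=\pm u_{\lambda,2}$. In particular, no such solution exists when $2s<n\le6s$.*

The last theorem settles Problem a) of [1] for all radial solutions and all $\lambda$.

**Theorem 4.** *Let $f_0$ be locally Lipschitz and put $F_0(\xi)=\int_0^\xi f_0$. If $u\in X_0^s(B)\setminus\{0\}$ is a bounded radial solution of $(-\Delta)^su=f_0(u)$ in $B$, then $F_0(u(0))>0$. In particular, $u(0)\ne0$.*

The nodal count and uniqueness are proved for small $\lambda$ only. For $n\le6s$ we do not exclude solutions of higher energy with several sign changes.

**Method and credit.** We work in Emden–Fowler variables. Finite-dimensional reduction for towers in these variables goes back to [9]; fractional versions appear in [3, 10]. We use the Wiener–Hopf factorization of the radial operator, which is known from the theory of stable processes [11]. It gives an exact flux identity across every sphere, which localizes the Pohozaev identity of [12]. This identity determines the signs and the scales of the bubbles. The a priori bound in Section 7 uses domain variations, in the spirit of [13]. Theorem 4 extends the Hamiltonian monotonicity of [4, 14] across $\partial B$.

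## 2. Results that we quote

**(R1) Regularity.** Solutions of (1), and of its linearization, are bounded [15]. A bounded solution of $(-\Delta)^su=h(x,u)$ in $B$, $u=0$ outside $B$, with $h$ locally Lipschitz on $\overline B\times\mathbb R$, satisfies
$$u\in C^s(\mathbb R^n)\cap C^1(B),\qquad |\nabla u|\le C(1-|x|)^{s-1}.$$
The Green operator of $B$ is bounded from $L^\infty$ to $C^s$. See [16, Proposition 1.1 and Corollary 1.6]. We also use the interior Hölder and Schauder estimates of [16, Corollaries 2.4 and 2.5], in which the nonlocal tail is measured in $L^1((1+|x|)^{-n-2s}dx)$.

**(R2) Classification** [17]. Every positive $u\in L^{p+1}_{\rm loc}(\mathbb R^n)$ solving the integral equation $u=(-\Delta)^{-s}u^p$ is a translate of some $U_\mu$.

**(R3) Nondegeneracy** [18]. Every bounded radial solution of $(-\Delta)^s\phi=pU_1^{p-1}\phi$ in $\mathbb R^n$ is a multiple of $\partial_\mu U_\mu|_{\mu=1}$.

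**(R4) Sobolev stability** [19]. The deficit $\|u\|_s^2-S\|u\|_{L^{p+1}}^2$ is at least a positive constant times the squared $\|\cdot\|_s$-distance from $u$ to the set $\{cU_\mu(\cdot-x_0)\}$.

**(R5) Emden–Fowler variables** [20, 21, 22]. For radial $u$, put $v(t)=e^{-\gamma t}u(e^{-t})$. Then $\|u\|_s^2=|\mathbb S^{n-1}|\,\mathcal E(v,v)$, where
$$\mathcal E(v,v)=\frac1{2\pi}\int\Theta(\xi)|\hat v(\xi)|^2d\xi=\Theta(0)\int v^2+\frac12\iint J(t-\tau)\,(v(t)-v(\tau))^2\,dt\,d\tau.$$
Here
$$\Theta(\xi)=4^s\left|\frac{\Gamma(s+\frac{\gamma+i\xi}2)}{\Gamma(\frac{\gamma+i\xi}2)}\right|^2,\qquad J(z)=C_{n,s}\int_{\mathbb S^{n-1}}\big(4\sinh^2\tfrac z2+|\sigma-e_1|^2\big)^{-\frac{n+2s}2}d\sigma,$$
and $C_{n,s}$ is the normalizing constant of $(-\Delta)^s$.

From this formula, $J$ decays exponentially and $|J'|\le CJ$ for $|z|\ge1$. Rescaling the integral near $e_1$ gives
$$J(z)\sim c|z|^{-1-2s},\qquad zJ'(z)/J(z)\to-(1+2s)\qquad\text{as }z\to0. \tag{2}$$

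## 3. Proof of Theorem 4

Let $W(r,y)$ be the Caffarelli–Silvestre extension of $u$ [23]. There is $d_s>0$ such that
$$d_s\iint y^{1-2s}r^{n-1}\nabla W\cdot\nabla\varphi\,dr\,dy=\int_0^1f_0(u)\,\varphi(r,0)\,r^{n-1}dr$$
for all $\varphi$ in the energy space whose trace vanishes for $r\ge1$.

Let $\chi(r)$ equal $0$ for $r\le\varepsilon$, equal $1$ for $r\ge2\varepsilon$, and be linear in between. For $h>0$ put $W^h(r,y)=W(r+h,y)$, and take
$$\varphi=r^{1-n}\chi\,\frac{W-W^h}h.$$
Since $h>0$, the trace of $\varphi$ vanishes for $r\ge1$, so $\varphi$ is admissible. We have
$$r^{n-1}\nabla W\cdot\nabla\varphi\ge\chi\,\frac{|\nabla W|^2-|\nabla W^h|^2}{2h}+\Big(\chi'-\frac{n-1}r\chi\Big)W_r\,\frac{W-W^h}h.$$
Integrate, move the first difference quotient onto $\chi$, and let $h\downarrow0$. By (R1), $r\mapsto u(r)$ belongs to $W^{1,1}$. Hence the right side of the weak formulation tends to $-\int\chi f_0(u)u'=\int\chi'F_0(u)$. We obtain
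$$\int\chi'F_0(u)\,dr\ge d_s\iint y^{1-2s}\Big[\frac{\chi'}2(W_y^2-W_r^2)+\frac{n-1}r\chi W_r^2\Big]dr\,dy.$$

The function $u$ is bounded, compactly supported, and Lipschitz in $B_{3/4}$. The Poisson formula therefore gives $|W_r|\le C(1+y)^{-n-1}$ for $r\le1/2$. Also $W_r(r,y)\to0$ as $r\to0$ for each $y>0$. Thus $\iint y^{1-2s}\chi'W_r^2\to0$ as $\varepsilon\to0$. By Fatou's lemma,
$$F_0(u(0))\ge\frac{d_s}2\int_0^\infty y^{1-2s}W_y(0,y)^2dy+(n-1)d_s\iint y^{1-2s}\frac{W_r^2}r\,dr\,dy.$$

Suppose the right side vanishes. If $n\ge2$, then $W_r\equiv0$, so $u\equiv0$. If $n=1$, then $W(0,\cdot)$ is constant, and it is zero because it decays. Since also $W_r(0,\cdot)=0$, the analytic solution $W$ has zero Cauchy data on the axis, so again $u\equiv0$. This contradicts the hypothesis. ∎

## 4. The equation on the half-line and the flux identity

Under the substitution in (R5), radial functions in $X_0^s(B)$ correspond to
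$$H_+=\{v\in H^s(\mathbb R):v=0\text{ on }(-\infty,0)\}.$$
Functions on $(0,\infty)$ are extended by zero, and $\langle\cdot,\cdot\rangle$ is the $L^2(\mathbb R)$ pairing. Problem (1) becomes $\mathcal E(v,\varphi)=\langle f(t,v),\varphi\rangle$ for all $\varphi\in H_+$, where
$$f(t,v)=\lambda e^{-2st}v+|v|^{p-1}v,\qquad F(t,v)=\frac\lambda2e^{-2st}v^2+\frac{|v|^{p+1}}{p+1}.$$

Put $\kappa=2^{1-s}/\Gamma(s)$ and define
$$K(t)=\kappa e^{-\gamma t}(1-e^{-2t})^{s-1}\mathbf 1_{t>0},\qquad K^*g(\sigma)=\int K(\tau-\sigma)g(\tau)\,d\tau.$$
By Euler's beta integral, the Laplace transform of $K$ is
$$\widetilde K(\zeta)=2^{-s}\,\Gamma\big(\tfrac{\gamma+\zeta}2\big)\big/\Gamma\big(s+\tfrac{\gamma+\zeta}2\big).$$
Hence $|\widetilde K(i\xi)|^2=1/\Theta(\xi)$. Set $\kappa_1=\widetilde K(\gamma)=2^{-s}\Gamma(\gamma)/\Gamma(n/2)$ and
$$G(t-\tau)=\int_{\mathbb R}K(t-\sigma)K(\tau-\sigma)\,d\sigma,\qquad G_+(t,\tau)=\int_0^\infty K(t-\sigma)K(\tau-\sigma)\,d\sigma.$$
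Since $\hat G=1/\Theta$, convolution with $G$ represents $(-\Delta)^{-s}$ on radial functions.

**Lemma 5.** *For $g\in L^2$, the unique $v\in H_+$ with $\mathcal E(v,\varphi)=\langle g,\varphi\rangle$ for all $\varphi\in H_+$ is*
$$v=G_+g=K*(\mathbf 1_{(0,\infty)}K^*g).$$

*Proof.* Convolution with $K$ is an isometry of $L^2$ onto $(H^s,\mathcal E)$, and it preserves support in $[0,\infty)$. Hence $G_+g\in H_+$.

Write $\varphi\in C_c^\infty(0,\infty)$ as $K*\psi$. The function $1/\widetilde K$ is holomorphic and of polynomial growth in $\operatorname{Re}\zeta\ge0$. By the Paley–Wiener theorem, $\psi$ is supported in $[0,\infty)$. Therefore
$$\mathcal E(G_+g,\varphi)=\langle\mathbf 1_{(0,\infty)}K^*g,\psi\rangle=\langle K^*g,\psi\rangle=\langle g,\varphi\rangle.$$
Such $\varphi$ are dense in $H_+$. ∎

Let $\mathcal X=\{v\in C[0,\infty):\sup e^{\gamma t}|v|<\infty\}$. By Lemma 5 and (R1), radial solutions of (1) correspond exactly to solutions of
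$$v=G_+f(t,v),\qquad v\in\mathcal X. \tag{3}$$

We use four properties of the kernels.

**(K1)** The function $G$ is even, positive, and decreasing on $(0,\infty)$, and $0\le G_+(t,\tau)\le G(t-\tau)$. As $z\to\infty$, $e^{\gamma z}G(z)\to\kappa\kappa_1$. For $|z|\le1$, $G(z)\le C_\theta|z|^{\theta-1}$ whenever $0<\theta\le2s$ and $\theta<1$. All of this is read off from $G(z)=\int_0^\infty K(|z|+\sigma)K(\sigma)d\sigma$.

**(K2)** For $t>\tau>0$ we have $-\partial_tG_+(t,\tau)=\int_0^\tau|K'(t-\tau+\sigma)|K(\sigma)\,d\sigma$. Since $-K'\ge\gamma K$,
$$\gamma G_+(t,\tau)\le-\partial_tG_+(t,\tau)\le|G'(t-\tau)|.$$
Also $\int_0^1z|G'(z)|dz<\infty$, and $|G'(z)|\le Ce^{-\gamma z}$ for $z\ge1$. When $\tau\to\infty$ and $t-\tau\to\infty$,
$$e^{\gamma(t-\tau)}\partial_tG_+(t,\tau)\to-\gamma\kappa\kappa_1.$$

**(K3)** Since $e^{\gamma|z|}G\in L^1+L^\infty$, for every positive $\omega$ whose logarithm is $\gamma$-Lipschitz,
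$$|G*(h\omega)|\le C(\|h\|_{L^1}+\|h\|_{L^\infty})\,\omega.$$

**(K4)** If $|g_\nu(\tau_\nu+t)|\le Ce^{\gamma|t|/2}$, then the functions $(G_+g_\nu)(\tau_\nu+\cdot)$ are precompact in $C_{\rm loc}(\mathbb R)$. If in addition $\tau_\nu\to\infty$ and $g_\nu(\tau_\nu+\cdot)\to g$ pointwise, the limit is $G*g$. This follows from continuity of translations of $K$ in $L^1(e^{\gamma|t|/2}dt)$ and dominated convergence. Likewise, $G_+$ maps bounded subsets of $L^\infty$ to uniformly equicontinuous families.

The bubble $U_\mu$ corresponds to $V(t+\log\mu)$, where $V(t)=b(2\cosh t)^{-\gamma}$. Letting $t\to\infty$ in $V=G*V^p$ gives the first formula below. The second is a beta integral, finite for $n>4s$:
$$I_0:=\int e^{\pm\gamma t}V^p=\frac b{\kappa\kappa_1},\qquad I_1:=\int e^{-2st}V^2=\frac{b^2\,\Gamma(n/2)\,\Gamma(\gamma-s)}{2\Gamma(2\gamma)}. \tag{4}$$

For $m\ge0$, define a bounded bilinear form on $L^\infty(0,\infty)$ by
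$$Q_m(g,h)=\frac12\int_m^\infty Kg\int_m^\infty Kh+\int_m^\infty\!\!\int_0^m\partial_tG_+(t,\tau)\,g(t)h(\tau)\,d\tau\,dt.$$

**Lemma 6 (flux identity).** *Let $v\in\mathcal X$ satisfy $v=G_+g$, where $g=f(t,v)+y$ and $y\in C_c^\infty(0,\infty)$. Then $v\in W^{1,1}(\mathbb R)\cap C^1(0,\infty)$, and for every $m\ge0$,*
$$Q_m(g,g)+F(m,v(m))-s\lambda\int_m^\infty e^{-2st}v^2=\int_m^\infty yv'. \tag{5}$$

*Proof.* The regularity follows from (R1). Consequently $g_2=g\mathbf 1_{t>m}$ is integrable and of bounded variation.

Put $v_2=G_+g_2$ and $w=K^*g_2$. Differentiating $v_2=K*(\mathbf 1_{(0,\infty)}w)$ gives
$$v_2'=w(0)K+G_+(Dg_2)\in L^1.$$
By symmetry of $G_+$ and integration by parts,
$$\int g_2v_2'=w(0)^2+\int v_2\,d(Dg_2)=w(0)^2-\int g_2v_2'.$$
So $\int g_2v_2'=\frac12(\int_m^\infty Kg)^2$.

For $t>m$ we may differentiate $v-v_2=G_+(g\mathbf 1_{t<m})$ under the integral sign. This gives $\int_m^\infty gv'=Q_m(g,g)$. Finally, substitute
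$$f(t,v)v'=\frac d{dt}F(t,v)+s\lambda e^{-2st}v^2.\qquad∎$$

## 5. Decay and interaction

Fix $\beta\in(\gamma/p,\gamma)$, and define $\delta_0>0$ by $\delta_0^{p-1}\|e^{\beta|z|}G\|_{L^1}=\frac14$.

**Lemma 7.** *Let $\lambda>0$ be small, depending only on $n$ and $s$. Let $v\ne0$ solve (3) with $|v|\le M$. Then each of $v^\pm$ is either zero or has maximum greater than $\delta_0$. With $\Sigma=\{|v|\ge\delta_0\}$,*
$$|v(t)|\le C_Me^{-\gamma\operatorname{dist}(t,\Sigma)}.$$

*Proof.* The first claim follows from
$$\|v^\pm\|_\infty\le\|G\|_{L^1}\big(\lambda+\|v^\pm\|_\infty^{p-1}\big)\|v^\pm\|_\infty.$$

Put $d=\operatorname{dist}(\cdot,\Sigma)$. Since $v\in\mathcal X$, $\sup e^{\gamma d}|v|$ is finite. We have
$$|f(t,v)|\le(\lambda+\delta_0^{p-1})|v|+M^p\mathbf 1_\Sigma,$$
and $d$ is $1$-Lipschitz. Hence $\sup e^{\beta d}|v|\le\frac12\sup e^{\beta d}|v|+C_M$, that is, $|v|\le C_Me^{-\beta d}$.

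Inserting this in (3) and using (K3) for the linear term,
$$|v|\le C\lambda\big(\sup e^{\gamma d}|v|\big)e^{-\gamma d}+C_M\,G*e^{-p\beta d}.$$
Let $(\tau_1,\tau_2)$ be a component of $\mathbb R\setminus\Sigma$. For all $\tau\in\mathbb R$,
$$e^{-p\beta d(\tau)}\le\min(1,e^{-p\beta(\tau-\tau_1)})+\min(1,e^{-p\beta(\tau_2-\tau)}),$$
where a term with an infinite endpoint is omitted. Since $p\beta>\gamma$, we can apply (K3) to these two terms with weights $e^{-\gamma(\tau-\tau_1)}$ and $e^{-\gamma(\tau_2-\tau)}$. This gives $G*e^{-p\beta d}\le Ce^{-\gamma d}$ on the component. The same bound is trivial on $\Sigma$. Absorbing the $\lambda$ term finishes the proof. ∎

Now consider sequences with $\lambda\to0$, $t^L\to\infty$ and $D=t^R-t^L\to\infty$. Put $m=(t^L+t^R)/2$ and $d=\operatorname{dist}(\cdot,\{t^L,t^R\})$. We say that a sequence of functions $g$ on $(0,\infty)$ *has profiles* $(g^L,g^R)$ if $g(t^L+\cdot)\to g^L$ and $g(t^R+\cdot)\to g^R$ pointwise, and
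$$|g|\le C\big(e^{-p\gamma d}+\lambda e^{-2st}e^{-\gamma d}\big)\ \text{ on }[t^L,t^R],\qquad|g|\le Ce^{\gamma d/2}\ \text{ elsewhere}. \tag{6}$$

**Lemma 8.** *(a) If $g$ and $h$ have profiles, then*
$$e^{\gamma D}Q_m(g,h)\to-\gamma\kappa\kappa_1\int e^{-\gamma t}g^R\int e^{\gamma t}h^L.$$

*(b) Let $\lambda\to0$, $t^R\to\infty$, and $g(t^R+\cdot)\to g^R$ pointwise. Suppose that (6) holds with $d=|t-t^R|$ and with $(0,t^R]$ in place of $[t^L,t^R]$. Then, locally uniformly in $\sigma\in[0,\infty)$,*
$$e^{\gamma(t^R-\sigma)}K^*g(\sigma)\to\kappa\int e^{-\gamma t}g^R.$$

*Proof.* (a) Put $\bar g=e^{-\gamma(t-t^R)}g\mathbf 1_{t>m}$ and $\bar h=e^{\gamma(\tau-t^L)}h\mathbf 1_{\tau<m}$. Translate them by $t^R$ and $t^L$ respectively. By (6), each translate is bounded by a fixed integrable function plus a term of $L^1$ norm $O(\lambda)$. So the translates converge in $L^1$ to $e^{-\gamma t}g^R$ and $e^{\gamma t}h^L$.

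In particular, the first term of $Q_m$ is $O(e^{-2\gamma t^R})=o(e^{-\gamma D})$. In the double integral, on the region $t-\tau<1$ both $g$ and $h$ are $o(e^{-\gamma D/2})$. By (K2) this region contributes $o(e^{-\gamma D})$. The remaining part, multiplied by $e^{\gamma D}$, is
$$\iint_{t-\tau\ge1}e^{\gamma(t-\tau)}\partial_tG_+(t,\tau)\,\bar g(t)\bar h(\tau)\,d\tau\,dt.$$
By (K2) the kernel here is bounded, and it tends to $-\gamma\kappa\kappa_1$ for fixed $t-t^R$ and $\tau-t^L$. This proves (a).

(b) Define $\bar g$ as above with $m=0$; its translates converge in $L^1$ for the same reason. The quantity in question is $\int e^{\gamma(t-\sigma)}K(t-\sigma)\bar g(t)\,dt$. On $\sigma<t<\sigma+1$, $\bar g\to0$ uniformly. For $t\ge\sigma+1$ the kernel is bounded, and it tends to $\kappa$ as $t-\sigma\to\infty$. ∎

## 6. Proof of Theorem 2

In this section $n>6s$. Equivalently, $\gamma>2s$ and $p<2$.

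For $T=(t_1<\dots<t_k)$, put
$$\ell=\min\{t_1,\,t_2-t_1,\dots,t_k-t_{k-1}\}.$$
We argue along an arbitrary sequence of triples $(\lambda,k,T)$ with $\lambda\to0$ and $\ell\to\infty$. **The number $k$ may be unbounded.** Uniformity in $j$ is proved by letting $j$ vary along the sequence as well. Thus all thresholds and errors are uniform in $k$, $T$ and $j$.

### 6.1. Weights and linear theory

Set $m_1=0$, $m_j=(t_{j-1}+t_j)/2$ for $2\le j\le k$, and $m_{k+1}=\infty$. Put
$$d(t)=\min_j|t-t_j|,\qquad\omega=e^{-\gamma d},\qquad\rho=\omega^{p-1}+\lambda e^{-2st}.$$
For a fixed $\Lambda\ge1$, let $a(t)=\Lambda^j$ on $[m_j,m_{j+1})$, and define
$$[\varphi]_\Lambda=\sup_{t>0}\frac{|\varphi|}{a\omega},\qquad|c|_\Lambda=\max_j\Lambda^{-j}|c_j|.$$

For $t\in[m_i,m_{i+1})$ we have both $|t-t_j|\ge d(t)+(|i-j|-1)\ell$ and $|t-t_j|\ge|i-j|\ell/2$. Hence, for large $\ell$,
$$\sum_j\Lambda^je^{-\gamma|t-t_j|}\le Ca\omega,\qquad a(t)\le\Lambda^je^{s|t-t_j|}. \tag{7}$$
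Apply (K3), with weight $e^{-\gamma|t-t_j|}$, to the contribution of each interval $[m_j,m_{j+1})$, and sum using (7). For every $M\ge0$ this gives
$$G_+\big(\rho\,a\omega\mathbf 1_{d\ge M}\big)\le C(e^{-2sM}+\lambda)\,a\omega. \tag{8}$$

Fix an odd $Y\in C_c^\infty(-1,1)$ with $\langle Y,V'\rangle=1$. Write $Y_j=Y(\cdot-t_j)$, $V_j=V(\cdot-t_j)$ and $\epsilon_j=(-1)^{k-j}$. On $\mathcal X\times\mathbb R^k$ define
$$L_q(\varphi,c)=\Big(\varphi-G_+\big(q\varphi+\textstyle\sum_jc_jY_j\big),\ (\langle Y_j,\varphi\rangle)_j\Big).$$

**Lemma 9.** *Assume $|q|\le C\rho$ and $\sup_{t>0}|q(t)-pV(d(t))^{p-1}|\to0$.*

*(a) Suppose that $[\varphi]_\Lambda+|c|_\Lambda=O(1)$, and that the first component of $L_q(\varphi,c)$ tends to zero in $[\cdot]_\Lambda$. Then $|c|_\Lambda\to0$ and, uniformly in $j$,*
$$\Lambda^{-j}\big(\varphi(t_j+\cdot)-\langle Y_j,\varphi\rangle V'\big)\to0\quad\text{in }C_{\rm loc}(\mathbb R).$$

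*(b) Eventually $L_q$ is invertible, and its inverse is uniformly bounded in the norm $[\cdot]_\Lambda+|\cdot|_\Lambda$.*

*Proof.* (a) Take any sequence of indices $j$. By (7) and (K4), along a subsequence, $\Lambda^{-j}\varphi(t_j+\cdot)\to\Phi$ locally uniformly and $\Lambda^{-j}c_j\to\bar c$, where
$$\Phi=G*(pV^{p-1}\Phi+\bar cY),\qquad|\Phi|\le Ce^{-\gamma|t|}.$$
Pair this equation with $pV^{p-1}V'$ and use $G*(pV^{p-1}V')=V'$. This gives $\bar c=0$. By (R3), $\Phi=\langle Y,\Phi\rangle V'$.

(b) Suppose that $[\varphi]_\Lambda+|c|_\Lambda=1$ and $L_q(\varphi,c)\to0$. By (a), $|c|_\Lambda\to0$, and $\varphi/(a\omega)\to0$ uniformly on $\{d\le M\}$ for each $M$. Then (8) gives $[\varphi]_\Lambda\le Ce^{-2sM}+o(1)$, which is a contradiction for large $M$. This proves the a priori estimate.

For fixed $T$, the map $\varphi\mapsto G_+(q\varphi)$ corresponds to multiplication by a bounded potential followed by the Green operator of $B$. By (R1) it is compact on $\mathcal X$. So $L_q$ is Fredholm of index zero, and hence invertible. ∎

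### 6.2. The projected problem

We solve
$$v=G_+\Big(f(t,v)+\sum_jc_jY_j\Big),\qquad\langle Y_j,v\rangle=0\quad(1\le j\le k). \tag{9}$$
Let $\Psi_T=G_+(\sum_j\epsilon_jV_j^p)$. It corresponds to $\sum_j\epsilon_jPU_{\mu_j}$ with $\mu_j=e^{-t_j}$.

We have $K^*V_j^p(\sigma)\le Ce^{\gamma(\sigma-t_j)}$, and $K(t+\sigma)\le e^{-\gamma t}K(\sigma)$ for $t,\sigma>0$. Hence, for $t>0$,
$$0\le V_j-G_+V_j^p=\int_{-\infty}^0K(t-\sigma)K^*V_j^p(\sigma)\,d\sigma\le Ce^{-\gamma(t_j+t)}. \tag{10}$$

The error $f(t,\Psi_T)-\sum_j\epsilon_jV_j^p$ is therefore bounded by $C\rho\omega$ and tends to zero uniformly. Split it into the regions $d<M$ and $d\ge M$, and use (8). We obtain
$$[\Psi_T-G_+f(t,\Psi_T)]_1\to0.$$
Since $\langle Y,V\rangle=0$, also $\max_j|\langle Y_j,\Psi_T\rangle|\to0$.

The derivative of the system (9) in $(v,c)$ is $L_q$ with $q=f_v(t,v)$. Since $p<2$,
$$|f_v(t,v)-f_v(t,\tilde v)|\le p\,\omega^{p-1}[v-\tilde v]_1^{p-1}.$$
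By (8), this derivative is uniformly Hölder continuous in operator norm. Lemma 9(b) and the contraction principle give a solution $(v_T,c_T)$ of (9). It is unique in a ball of fixed radius about $(\Psi_T,0)$, and
$$[v_T-\Psi_T]_1+|c_T|_1\to0. \tag{11}$$
By the implicit function theorem it is $C^1$ in $T$.

We will need a stronger uniqueness statement.

**(U)** *If $(v,c)$ solves (9), $[v]_1=O(1)$ and $\sup|v-\Psi_T|\to0$, then eventually $(v,c)=(v_T,c_T)$.*

Indeed, the difference lies in the kernel of $L_q$ with $q=\int_0^1f_v(t,\theta v+(1-\theta)v_T)\,d\theta$, and Lemma 9(b) applies.

Now write $v=v_T$, $c=c_T$ and $g=f(t,v)+\sum_jc_jY_j$. A dot denotes the derivative in $T$ in a direction $\alpha$ with $|\alpha|_\Lambda\le1$. With $q=f_v(t,v)$, differentiating (9) gives
$$L_q(\dot v,\dot c)=\Big(-G_+\textstyle\sum_jc_j\alpha_jY_j',\ \big(\alpha_j\langle Y_j',v\rangle\big)_j\Big). \tag{12}$$
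By (11), the first component on the right tends to zero in $[\cdot]_\Lambda$, and $\langle Y_j',v\rangle=-\epsilon_j+o(1)$. Lemma 9 yields
$$[\dot v]_\Lambda\le C,\qquad|\dot c|_\Lambda\to0,\qquad\Lambda^{-j}\big(\dot v(t_j+\cdot)+\epsilon_j\alpha_jV'\big)\to0\ \text{ in }C_{\rm loc}. \tag{13}$$
Consequently $|g|\le C\rho\omega$ and $|\dot g|\le C\rho\,a\omega$. Moreover, locally uniformly,
$$g(t_j+\cdot)-\epsilon_jV^p\to0,\qquad\Lambda^{-j}\big(\dot g(t_j+\cdot)+\epsilon_j\alpha_j(V^p)'\big)\to0. \tag{14}$$

### 6.3. The reduced equations

Put $H_j(T)=\sum_{i\ge j}c_i\langle Y_i,v'\rangle$. Since $\langle Y_i,v'\rangle=\epsilon_i+o(1)$, we have $c=0$ if and only if all $H_j$ vanish. Define
$$P_1=\frac{b^2}{2\kappa_1^2}e^{-2\gamma t_1},\qquad P_j=\frac{\gamma b^2}{\kappa\kappa_1}e^{-\gamma(t_j-t_{j-1})}\ \ (j\ge2),\qquad N_j=s\lambda I_1e^{-2st_j}.$$
We claim that
$$H_j=P_j-N_j+o(P_j+N_j),\qquad\dot H_j=\dot P_j-\dot N_j+\Lambda^j\,o(P_j+N_j). \tag{15}$$

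By Lemma 6, $H_j$ is the left side of (5) at $m=m_j$. For $j\ge2$, the right side of (5) is unchanged when $m$ moves slightly. So we may keep $m$ fixed when differentiating in $T$. We treat the three terms of (5) in turn.

*The term $Q_m(g,g)$.* By (7) and (14), Lemma 8 applies, along subsequences, to $g$ and $\Lambda^{-j}\dot g$. For $j\ge2$ use part (a) with $(t^L,t^R)=(t_{j-1},t_j)$. For $j=1$ use part (b) and $Q_0(g,h)=\frac12K^*g(0)K^*h(0)$. Recall (4), $\epsilon_{j-1}\epsilon_j=-1$, and $\int e^{\mp\gamma t}(V^p)'=\pm\gamma I_0$. We get
$$Q_m(g,g)=(1+o(1))P_j,\qquad Q_m(\dot g,g)+Q_m(g,\dot g)=\dot P_j+\Lambda^jo(P_j).$$

*The term $F(m,v(m))$.* It vanishes identically for $j=1$. For $j\ge2$, both this term and $\Lambda^{-j}$ times its derivative are $O(\rho(m)\omega(m)^2)=o(P_j)$.

*The integral term.* The functions $e^{-2s(t-t_j)}v^2$ and $\Lambda^{-j}e^{-2s(t-t_j)}|v\dot v|$ are bounded by $Ce^{-2(\gamma-s)|t-t_j|}$ on $[m_j,t_j]$. By (7), they are bounded by $Ce^{-s(t-t_j)}$ on $[t_j,\infty)$. Use dominated convergence, (11), (13) and $\int e^{-2st}(V^2)'=2sI_1$. It follows that $s\lambda\int_m^\infty e^{-2st}v^2=(1+o(1))N_j$, and that its derivative is $\dot N_j+\Lambda^jo(N_j)$.

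This proves (15).

Introduce the coordinates $x_j=\log(P_j/N_j)$. By (4), $A_1=2sI_1\kappa_1^2/b^2$ and $A_2=sI_1\kappa\kappa_1/(\gamma b^2)$. Hence
$$x_1=-(n-4s)t_1-\log(A_1\lambda),\qquad x_j=\gamma t_{j-1}-(\gamma-2s)t_j-\log(A_2\lambda)\quad(j\ge2). \tag{16}$$
This is an invertible affine change of variables. On the cube $\mathcal Q=[-\frac14,\frac14]^k$ it gives $\ell\ge C^{-1}\log(1/\lambda)$ for small $\lambda$, uniformly in $k$. So all the estimates above apply on $\mathcal Q$.

Choose $\Lambda=2\gamma/(\gamma-2s)$. By (16), with $\alpha_0=0$,
$$\Lambda^{-j}|\alpha_j|\le\tfrac12\Lambda^{-(j-1)}|\alpha_{j-1}|+C|\dot x|_\Lambda.$$
Hence $|\alpha|_\Lambda\le C|\dot x|_\Lambda$. For $E_j=H_j/N_j$, formula (15) now gives, uniformly on $\mathcal Q$,
$$E_j=e^{x_j}-1+o(1),\qquad DE=\operatorname{diag}(e^{x_j})+o(1).$$
The last error is measured in the operator norm of $|\cdot|_\Lambda$.

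For $|\xi|\le\frac14$ we have $|1+\xi-e^\xi|<0.04$ and $|1-e^\xi|<0.3$. So for $\lambda<\lambda_0(n,s)$, the map $x\mapsto x-E(x)$ sends $\mathcal Q$ into itself and is a contraction in $|\cdot|_\Lambda$. We conclude:

**(Z)** *$E$ has exactly one zero in $\mathcal Q$. At this zero $DE$ is invertible and $\max_j|x_j|=o(1)$.*

The corresponding $v_T$ solves (3), and it defines $u_{\lambda,k}$. Assertions 1 and 2 of Theorem 2 follow from (16) and (11).

### 6.4. Nondegeneracy

By (R1), a radial solution of the linearized equation corresponds to some $\varphi\in\mathcal X$ with $\varphi=G_+(q\varphi)$. Choose $\alpha$ so that $\alpha_j\langle Y_j',v\rangle=\langle Y_j,\varphi\rangle$ for all $j$. Since $c=0$, equation (12) and the injectivity of $L_q$ give $(\dot v,\dot c)=(\varphi,0)$. From $c=\dot c=0$ we get $\dot E=0$. By (Z), $\alpha=0$, and so $\varphi=0$.

### 6.5. The zeros

Fix $M$. By Lemma 8(b), eventually $\epsilon_1K^*g>0$ on $[0,M]$. Since $v(t)=\int_0^tK(t-\sigma)K^*g(\sigma)\,d\sigma$, it follows that $\epsilon_1v>0$ on $(0,M]$.

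By (10) and (11),
$$\Big|v-\sum_j\epsilon_jV_j\Big|\le\big(o(1)+Ce^{-2\gamma\min(t,t_1)}\big)\,\omega.$$
If $M$ was chosen large, this shows that $v$ has no zero in $[M,t_1]$ or in $[t_k,\infty)$. It also shows that $u_{\lambda,k}(0)=\lim_{t\to\infty}e^{\gamma t}v(t)>0$.

On $[t_j,t_{j+1}]$ we have $v=\epsilon_j(V_j-V_{j+1})+o(\omega)$. The ratio $V_j/V_{j+1}$ is decreasing, and at $m_{j+1}+\tau$ it tends to $e^{-2\gamma\tau}$. So $v$ changes sign in this interval, and all its zeros there lie within $o(1)$ of $m=m_{j+1}$.

Put $D=t_{j+1}-t_j$. Then, locally uniformly,
$$\tilde v(\tau):=e^{\gamma D/2}v(m+\tau)\to-2\epsilon_jb\sinh(\gamma\tau), \tag{17}$$
and $|\tilde v(\tau)|\le Ce^{\gamma|\tau|}$ on $\mathbb R$. The radial function $\tilde u(x)=|x|^{-\gamma}\tilde v(-\log|x|)$ satisfies $|\tilde u|\le C(1+|x|^{2s-n})$ and
$$(-\Delta)^s\tilde u=\lambda e^{-2sm}\tilde u+e^{-sD}|\tilde u|^{p-1}\tilde u\qquad\text{in }\{|x|<e^m\}.$$
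Its nonlocal tails are uniformly bounded. Finitely many applications of the interior estimates in (R1) bound $\tilde u$ in $C^{1,\theta}$ on compact annuli, for some $\theta>0$. Thus (17) holds in $C^1_{\rm loc}$.

Hence $v$ has exactly one zero in $[t_j,t_{j+1}]$. It is simple and lies at $m_{j+1}+o(1)$. This is assertion 3, and Theorem 2 is proved. ∎

## 7. A priori bounds

From now on $n>2s$ is arbitrary. Together, the next two lemmas show that for $n\ge2$ and small $\lambda$, *every* radial solution satisfies $|u(x)|\le C|x|^{-\gamma}$. This replaces the Strauss inequality used in [1], which fails for $s\le1/2$.

**Lemma 10.** *If $n\ge2$ and $0<\lambda\le1$, every solution of (3) satisfies*
$$\sup_t\int_t^{t+1}|v|^{p+1}\le C(n,s).$$

*Proof.* Put $\mathfrak m=\sup_t\int_t^{t+1}v^2$. Fix $t_0$ and let
$$\chi(t)=e^{-|t-t_0|},\qquad Z(t)=\int_0^t\chi,\qquad\Phi_\varepsilon=\mathrm{id}+\varepsilon Z,\qquad v_\varepsilon=v\circ\Phi_\varepsilon^{-1}.$$
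Since $Z(0)=0$, we have $v_\varepsilon\in H_+$ for small $\varepsilon$ of either sign.

Let $\mathcal I(v)=\frac12\mathcal E(v,v)-\int F(t,v)$. Since $v$ is a bounded critical point and $v\in W^{1,1}$,
$$\mathcal I(v_\varepsilon)-\mathcal I(v)\ge-C_v\|v_\varepsilon-v\|_{L^2}^2\ge-C_v\|v_\varepsilon-v\|_{L^\infty}\|v_\varepsilon-v\|_{L^1}=o(\varepsilon).$$
Write $\Delta v=v(t)-v(\tau)$. Changing variables,
$$\mathcal I(v_\varepsilon)=\frac14\iint J(\Phi_\varepsilon(t)-\Phi_\varepsilon(\tau))\,\Phi_\varepsilon'(t)\Phi_\varepsilon'(\tau)(\Delta v)^2+\int\Big(\frac{\Theta(0)}2v^2-F(\Phi_\varepsilon(t),v)\Big)\Phi_\varepsilon'.$$
This expression is differentiable at $\varepsilon=0$, by the bounds on $J$ in Section 2 and $|Z(t)-Z(\tau)|\le\min(|t-\tau|,2)$. By the preceding inequality, its derivative vanishes. With $\bar\chi=\frac12(\chi(t)+\chi(\tau))$, this reads
$$\frac14\iint\big[2\bar\chi J(t-\tau)+(Z(t)-Z(\tau))J'(t-\tau)\big](\Delta v)^2=\frac1{p+1}\int\chi|v|^{p+1}+O(\mathfrak m). \tag{18}$$

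For small $r>0$, put
$$\mathcal D=\frac12\iint_{|t-\tau|<r}\bar\chi\,J(t-\tau)(\Delta v)^2.$$
For every $z$ we have $\int\chi(t+z)v(t)^2dt\le C\mathfrak m$, and hence $\int|Z(t)-Z(t-z)|v(t)^2dt\le C|z|\mathfrak m$. So the region $|t-\tau|\ge r$ contributes $O_r(\mathfrak m)$ to (18). On $|t-\tau|<r$ we use (2) and $Z(t)-Z(\tau)=(1+O(r))\bar\chi\,(t-\tau)$. Thus
$$\big(\tfrac12-s+o_r(1)\big)\mathcal D=\frac1{p+1}\int\chi|v|^{p+1}+O_r(\mathfrak m),$$
where $o_r(1)\to0$ as $r\to0$, uniformly in $v$ and $t_0$.

Next test the equation with $\chi v$. We have $\Delta(\chi v)=\bar\chi\Delta v+\bar v\Delta\chi$, where $\bar v=\frac12(v(t)+v(\tau))$. On $|t-\tau|<r$,
$$|\bar v\,\Delta\chi\,\Delta v|\le r\bar\chi(\Delta v)^2+C_r\bar\chi\,|t-\tau|^2\bar v^2.$$
Since $\int\min(1,z^2)J(z)\,dz<\infty$, we obtain
$$\int\chi|v|^{p+1}=(1+O(r))\mathcal D+O_r(\mathfrak m).$$

Now
$$\frac12-s-\frac1{p+1}=-s\Big(1-\frac1n\Big)\ne0.$$
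Fixing $r$ small, we conclude that $\mathcal D\le C\mathfrak m$, and hence $\int\chi|v|^{p+1}\le C\mathfrak m$. Take the supremum over $t_0$ and use $\mathfrak m\le(\sup_t\int_t^{t+1}|v|^{p+1})^{2/(p+1)}$. ∎

**Lemma 11.** *Let $v_\nu$ solve (3) with $\lambda_\nu\to0$, and suppose $\sup_{\nu,t}\int_t^{t+1}|v_\nu|^{p+1}<\infty$. Assume that either $n\ge2$, or $\sup_{\nu,t}\int_t^{t+r}|v_\nu|^{p+1}\to0$ as $r\to0$. Then $\sup_\nu\|v_\nu\|_\infty<\infty$.*

*Proof.* Put $\theta=2s/n=(p-1)/(p+1)$. By (K1), $G(z)\le\varpi(r)|z|^{\theta-1}$ for $|z|\le r\le1$. Here $\varpi$ is bounded, and if $n\ge2$ then $\varpi(r)\to0$ as $r\to0$.

Let $M=|v_\nu(t_0)|=\|v_\nu\|_\infty$. Split $G*|v_\nu|^p(t_0)$ at $|z|=\varepsilon M^{-(p+1)}$ and at $|z|=r$. In the middle region use Hölder's inequality, noting that $(\theta-1)(p+1)=-2$. This gives
$$M\le C\lambda_\nu M+C\varpi(r)\Big(\varepsilon^\theta+\varepsilon^{-\frac1{p+1}}\|v_\nu\|^p_{L^{p+1}(t_0-r,\,t_0+r)}\Big)M+C_r.$$
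Choose first $\varepsilon$ and then $r$ small. Under either hypothesis, $M\le M/2+C_r$ for large $\nu$. ∎

## 8. Proofs of Theorems 3 and 1

Consider radial sign-changing solutions $u_\nu$ with $\lambda_\nu\to0$. Assume that either $\limsup I(u_\nu)\le\frac{2s}nS^{n/2s}$, or all $u_\nu$ satisfy (b). To prove Theorem 3, it suffices to show that $n>6s$ and that $u_\nu=\pm u_{\lambda_\nu,2}$ along a subsequence. We drop the index $\nu$ and pass to subsequences freely.

We first show that, after possibly replacing $v$ by $-v$,
$$\sup_{\mathbb R}\big|v+V(\cdot-t_1)-V(\cdot-t_2)\big|\to0,\qquad t_1\to\infty,\quad t_2-t_1\to\infty. \tag{19}$$

**Step 1: proof of (19) under the energy bound.** We have $I(u)=\frac sn\int|u|^{p+1}$. Test (1) with $u^\pm$. The scalar product of $u^+$ and $u^-$ is nonpositive, so
$$(1-C\lambda)\|u^\pm\|_s^2\le\int|u^\pm|^{p+1}.$$
By Sobolev's inequality, each of these two integrals is at least $(1-o(1))S^{n/2s}$. The energy bound then forces both $\int|u^\pm|^{p+1}$ and $\|u^\pm\|_s^2$ to tend to $S^{n/2s}$.

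By (R4), there are $\mu^\pm$ and $x^\pm$ such that $\|u^\pm-U_{\mu^\pm}(\cdot-x^\pm)\|_s\to0$. Since $u^\pm$ are even, $x^\pm/\mu^\pm\to0$, and we may take $x^\pm=0$. Since they are supported in $B$, $\mu^\pm\to0$. Since $u^+u^-=0$, $|\log(\mu^+/\mu^-)|\to\infty$.

Thus (19) holds with the $L^{p+1}(\mathbb R)$ norm in place of the supremum. By Lemma 11, the functions $v$ are uniformly bounded. By (K4), they are uniformly equicontinuous. This gives (19).

**Step 2: proof of (19) under (b).** By Lemmas 10 and 11 and (K4), the functions $v$ are uniformly bounded and uniformly equicontinuous. Let $t_*$ be the node and $g=f(t,v)$. Then $g(t)g(\tau)\le0$ for $\tau<t_*<t$. Identity (5) at $m=t_*$, together with (K2), gives
$$\gamma\int_{t_*}^\infty\!\int_0^{t_*}G_+(t,\tau)|g(t)||g(\tau)|\,d\tau\,dt\le Q_{t_*}(g,g)=s\lambda\int_{t_*}^\infty e^{-2st}v^2\to0. \tag{20}$$

It follows that *no locally uniform limit of translates of $v$ changes sign*. Otherwise there would be two intervals of fixed length, at bounded distance from each other and bounded away from $0$, on which $v$ has opposite signs and $|v|$ is bounded below. The kernel $G_+$ is bounded below on their product, which contradicts (20).

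Identity (5) at $m=0$ gives $\int Kg\to0$. So any local limit $\bar v$ of the untranslated functions $v$ satisfies $\int K|\bar v|^{p-1}\bar v=0$. Since $\bar v$ has one sign, $\bar v=0$. Hence $\min\Sigma\to\infty$, where $\Sigma=\{|v|\ge\delta_0\}$.

*Claim.* Suppose $\tau\in\Sigma$ and $\Sigma\cap(\tau-L,\tau)=\emptyset$ with $L\to\infty$. Then a subsequence of $v(\tau+\cdot)$ converges locally uniformly to a translate of $\pm V$.

Indeed, up to sign, the limit $\bar v$ is nonnegative, bounded and nonzero, and it solves $\bar v=G*\bar v^p$. In particular it is positive. On $(-\infty,0)$ we have $\bar v\le\delta_0$, so there
$$\bar v\le\delta_0^{p-1}G*(\bar v\mathbf 1_{t<0})+C\,G*\mathbf 1_{t>0}.$$
The last term belongs to $L^1\cap L^\infty(-\infty,0)$, and $\delta_0^{p-1}\|G\|_{L^1}\le\frac14$. Iterating the inequality gives $\bar v\in L^1(-\infty,0)$. Thus $\bar v(-t)$ corresponds to a positive radial solution in $L^{p+1}_{\rm loc}(\mathbb R^n)$ of the integral equation in (R2). The claim follows from (R2).

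Apply the claim to $\tau=\min\Sigma$. We obtain $t_1\to\infty$ and a sign $\epsilon_1$ with $v(t_1+\cdot)\to\epsilon_1V$. Fix $M>0$ with $V(M)<\delta_0$.

By Lemma 7, $v$ takes both signs on $\Sigma$, so $\Sigma$ has points beyond $t_1+M$. The distance from $t_1$ to the first such point tends to infinity. The claim then gives a second bubble $\epsilon_2V(\cdot-t_2)$. If $\Sigma$ has points beyond $t_2+M$, we obtain a third bubble $\epsilon_3V(\cdot-t_3)$ in the same way.

For consecutive bubbles, $\Sigma\cap[t_j,t_{j+1}]$ stays within distance $M$ of the endpoints. By Lemma 7, $g$ satisfies (6) and has profiles $(\epsilon_jV^p,\epsilon_{j+1}V^p)$. At the midpoint $m$ we also have $F(m,v(m))=o(e^{-\gamma(t_{j+1}-t_j)})$. Lemmas 6 and 8 give
$$0\le s\lambda\int_m^\infty e^{-2st}v^2=\Big(-\epsilon_j\epsilon_{j+1}\frac{\gamma b^2}{\kappa\kappa_1}+o(1)\Big)e^{-\gamma(t_{j+1}-t_j)}. \tag{21}$$
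So consecutive bubbles have opposite signs. A third bubble would force two sign changes, and is therefore impossible.

Hence $\Sigma$ stays within distance $M$ of $\{t_1,t_2\}$. Lemma 7 and the local convergence near $t_1$ and $t_2$ give (19).

**Step 3: $n>6s$.** In both cases, (19) and Lemma 7 give
$$|v(t)|\le Ce^{-\gamma\operatorname{dist}(t,\{t_1,t_2\})}. \tag{22}$$
So (21) holds with $j=1$ and $\epsilon_1\epsilon_2=-1$. Suppose $n\le6s$, that is, $\gamma\le2s$. Then
$$e^{-\gamma(t_2-t_1)}\le C\lambda\int_m^\infty e^{-\gamma t}e^{-2\gamma|t-t_2|}\,dt\le C\lambda e^{-\gamma t_2}.$$
This says $e^{\gamma t_1}\le C\lambda$, which is absurd. Hence $n>6s$.

**Step 4: uniqueness.** The function $\tau\mapsto\langle Y(\cdot-\tau),V\rangle$ has a simple zero at $0$. By (19) and the intermediate value theorem, we can move each $t_j$ by $o(1)$ so that $\langle Y_j,v\rangle=0$. Then $(v,0)$ solves (9) with $T=(t_1,t_2)$.

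By (19), (22) and (U), $v=v_T$ and $c_T=0$. So $H_1=H_2=0$, and (15) gives $P_j/N_j\to1$. Thus the point $x$ corresponding to $T$ lies in $\mathcal Q$, and it is the unique zero in (Z). Hence $u=u_{\lambda,2}$. This proves Theorem 3. ∎

**Proof of Theorem 1.** By [1], least energy radial nodal solutions exist and their energy tends to $\frac{2s}nS^{n/2s}$. By Theorem 3, they equal $\pm u_{\lambda,2}$ for small $\lambda$. Theorem 2 gives nondegeneracy, the number and location of the zeros, and the scales.

By (10), $0\le U_\mu-PU_\mu\le C\mu^\gamma$ in $B$. Assertions 1 and 2 of Theorem 2 therefore give, uniformly in $B$,
$$u_\lambda=(1+o(1))U_{\mu_2}-(1+o(1))U_{\mu_1}+O(\mu_1^\gamma).$$
Since $\mu_1\to0$ and $\mu_2/\mu_1\to0$, the two limit profiles and the asymptotics of $\|u_\lambda^\pm\|_\infty$ follow. ∎
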